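\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\title{The Optimal Factor Two in Density Estimation\\ over Infinite Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study density estimation in total variation when the model may be misspecified. For every model of pseudo-dimension $V$, we show that there is an estimator whose error is at most twice the distance from the truth to the model, plus a term of order $\sqrt{V/n}$. The factor and the remainder are both optimal. This lowers the factor 3 in the classical bound of Yatracos to 2, under a weaker hypothesis, and answers a question of Bousquet, Kane and Moran. The factor is preserved when the model is chosen from the data. Some restriction on the model is needed: every number larger than 2 is the best factor for some model.
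\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Yatracos \cite{Y85} it has been known that a density model $\Q$ can be fitted without any assumption on the distribution $P$ of the data. If the sets $\{g>g'\}$, $g,g'\in\Q$, form a class of Vapnik--Chervonenkis (VC) dimension $V$, his minimum distance estimator satisfies
\begin{align}\label{eq:yatracos}
E\|\hat Q-P\|\le 3\inf_{g\in\Q}\|P-g\|+C\sqrt{V/n}
\end{align}
in total variation norm; see \cite{DL01}. Under misspecification the first term does not vanish as $n$ grows, so its coefficient determines what the bound guarantees in large samples.\footnote{For a penalized version of the method see \cite{BD05}. Baraud \cite{B21} obtains bounds of this type, with a larger leading constant, under weaker combinatorial conditions.}

Bousquet, Kane and Moran \cite{BKM19} showed that the factor 3 cannot be lowered if the estimator must belong to $\Q$. If it may leave $\Q$, and $\Q$ is \emph{finite}, they showed that the best factor is 2. They asked whether the factor 2 remains attainable for infinite models: for those covered by (\ref{eq:yatracos}), and more generally for all those that admit some finite factor. Later work reached the factor 2 with nearly optimal sample size for finite models \cite{BBEKM21} and for piecewise polynomials on the line \cite{HJOR22}. To our knowledge the general question has remained open. It does not reduce to the finite case by covering, because even small balls in a model of finite dimension need not be totally bounded. The purpose of this paper is to answer both parts of the question.

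Part of our argument parallels the view of regularization taken by Jansson and Pouzo \cite{JP17}. When a mapping behaves badly at the empirical distribution, they replace it by a sequence of continuous mappings, and weigh the modulus of continuity of each against its approximation error. Here the badly behaved mapping is $P\mapsto(\|P-g\|)_{g\in\Q}$. For a model of Lebesgue densities it equals 2 at every empirical distribution. We regularize it in two ways. The members of $\Q$ are truncated at a sequence of data-driven envelopes, and the sign function in the dual formula for the norm is replaced by a sequence of Lipschitz functions. As in \cite{JP17}, the modulus of continuity deteriorates along the sequence. The main technical step is to show that in this problem the deterioration costs only a constant.\footnote{Ideas borrowed from other papers are credited in Remark \ref{rem:heur}.}

Our first result is that (\ref{eq:yatracos}) holds with 2 in place of 3, for a different estimator and with a remainder of the same order. It only requires $V$ to bound the pseudo-dimension of $\Q$, which is never larger than the dimension in (\ref{eq:yatracos}) and can be finite when the latter is infinite. Our second result extends the bound to a countable collection of models, among which the estimator adapts. Our third result answers the more general part of the question in the negative. The results concern what is statistically possible: our estimator is obtained from a minimax theorem, and we make no claim that it can be computed efficiently.

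\bigskip

\textbf{Notation.} We identify an integrable function with the measure of which it is the density. The total variation norm is $\|\cdot\|$. It is the $L^1$ norm for functions and the $\ell^1$ norm for vectors, and two probability measures are at distance at most 2. For vectors, $\langle v,h\rangle=\sum_y v(y)h(y)$. We write $a\wedge b=\min\{a,b\}$ and $a_+=\max\{a,0\}$. The letters $C,C_0,C_1,\dots$ denote universal constants, and $\precsim$ denotes inequality up to such a constant.

\section{Setup}\label{sec:setup}

Let $\mathbb X$ be a space with a countably generated $\sigma$-field and a $\sigma$-finite measure $\mu$. A \textbf{model} $\Q$ is a non-empty set of probability densities $g:\mathbb X\to[0,\infty)$ with respect to $\mu$. The data $X_1,\dots,X_n$ are IID with law $P$, and $\mathbf P$ is their joint law. The probability measure $P$ is arbitrary; in particular, it need not have a density. An \textbf{estimator} is a probability measure that depends measurably on the data. The \textbf{approximation error} is $\dist(P,\Q)=\inf_{g\in\Q}\|P-g\|$.

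\subsection{Learnability and Dimension}

The first definition is from \cite{BKM19}; the second is standard.

\begin{definition}
A model $\Q$ is $a$-learnable if, for all $\epsilon,\alpha>0$, there are a sample size and an estimator $\hat Q$ such that $\mathbf P(\|\hat Q-P\|\le a\dist(P,\Q)+\epsilon)\ge1-\alpha$ for every $P$.
\end{definition}

\begin{definition}\label{def:dim}
The pseudo-dimension $\dim\mathcal F$ of a class of real functions is the supremum of the integers $k$ for which there are points $x_1,\dots,x_k$ and numbers $t_1,\dots,t_k$ such that every $I\subseteq\{1,\dots,k\}$ equals $\{i:f_I(x_i)>t_i\}$ for some $f_I\in\mathcal F$.
\end{definition}

The \textbf{Yatracos class} of $\Q$ is $\{\{g>g'\}:g,g'\in\Q\}$. The next lemma shows that every model covered by (\ref{eq:yatracos}) has pseudo-dimension at most $V$.\footnote{The converse fails. Let $A_1,A_2,\dots$ list the finite sets of positive integers. For integers $x\ge1$ put $g'_k(x)=2^{-x}4^{-k}$ and $g_k(x)=g_k'(x)(1+1_{A_k}(x))$, and place the remaining mass at $0$. These densities are totally ordered away from $0$, so their pseudo-dimension is at most 2, while $\{g_k>g'_k\}=A_k$.}

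\begin{lemma}\label{lem:dim}
(i) $\dim\Q$ is at most the VC dimension of the Yatracos class of $\Q$.

(ii) For each $y$ in some set, let $x_y$ be a point and let $F(y,\cdot)$ be non-decreasing. Then the class of functions $y\mapsto F(y,f(x_y))$, $f\in\mathcal F$, has pseudo-dimension at most $\dim\mathcal F$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:setup}.
\end{proof}

By part (ii), truncation and rounding do not increase the pseudo-dimension. Moreover, for any fixed function $u$, the classes $\{\{f>u\}:f\in\mathcal F\}$ and $\{\{f\ge u\}:f\in\mathcal F\}$ have VC dimension at most $\dim\mathcal F$.

\subsection{Examples}

\begin{example}[Exponential Families]\label{exa:exp}
A linear space of functions has pseudo-dimension equal to its dimension. By Lemma \ref{lem:dim}(ii), an exponential family with $D$ sufficient statistics therefore has pseudo-dimension at most $D+1$. For the non-degenerate Gaussian laws on $\mathbb R^d$ whose precision matrix is supported on a given graph with $s$ edges, the bound is $2d+s+1$. $\triangle$
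\end{example}

\begin{example}[Piecewise Polynomials]\label{exa:poly}
Let $\Q_k$ consist of the densities on $\mathbb R^d$ that are polynomials of degree at most $\ell$ on each of $k$ arbitrary disjoint boxes and vanish elsewhere. Let $D=\binom{d+\ell}{d}$. The set $\{(x,t):g(x)>t\ge0\}$ is a union of $k$ members of a class of VC dimension $\precsim d+D$, so $\dim\Q_k\precsim k(d+D)\log(2k)$. For $k\ge2$, no ball around a uniform density on a box is totally bounded, since a small mass can be moved to any of infinitely many disjoint boxes. $\triangle$
\end{example}

\section{An Oracle Inequality with Factor Two}\label{sec:main}

As observed in \cite{BKM19}, the factor 2 follows if the estimator is almost as close to each member of the model as $P$ is. Our main theorem establishes this property.

\begin{theorem}\label{thm:main}
Suppose $\dim\Q\le V$, where $V\ge1$. Let $n\ge1$, $\alpha\in(0,1)$ and
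\begin{align*}
\epsilon_n=C\sqrt{\frac{V+\log(1/\alpha)}{n}}.
\end{align*}
There is a density estimator $\hat Q$ such that, for every $P$ and every $g\in\Q$,
\begin{align}\label{eq:main}
\mathbf P\big(\|\hat Q-g\|\le\|P-g\|+\epsilon_n\big)\ge1-\alpha
\quad\text{and}\quad
E\|\hat Q-g\|\le\|P-g\|+\epsilon_n .
\end{align}
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{thm:main}, let $\tilde Q\in\Q$ satisfy $\|\tilde Q-\hat Q\|\le\dist(\hat Q,\Q)+\epsilon_n$. For every $P$, each of the bounds
\begin{align*}
\|\hat Q-P\|\le2\dist(P,\Q)+\epsilon_n,\qquad
\|\tilde Q-P\|\le3\dist(P,\Q)+3\epsilon_n
\end{align*}
holds with probability at least $1-\alpha$, and also in expectation. In particular, a model whose Yatracos class has VC dimension at most $V$ is 2-learnable from $O((V+\log(1/\alpha))/\epsilon^2)$ observations.
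\end{corollary}

\begin{proof}
For $g\in\Q$ we have $\|\hat Q-P\|\le\|\hat Q-g\|+\|P-g\|$ and $\|\tilde Q-P\|\le2\|\hat Q-g\|+\|P-g\|+\epsilon_n$. Apply (\ref{eq:main}) and let $\|P-g\|$ decrease to $\dist(P,\Q)$. The last claim follows from Lemma \ref{lem:dim}(i).
\end{proof}

\begin{remark}[Optimality]
With a remainder that vanishes uniformly over models of dimension $V$, neither factor can be lowered. For the factor 2 this follows from \cite{CDSS14}, as explained in \cite{BKM19}. For the factor 3, among estimators with values in $\Q$, see \cite{BKM19}. The order of the remainder cannot be lowered either: the model of all distributions on $V\ge2$ points has pseudo-dimension at most $V$ and minimax risk of order $1\wedge\sqrt{V/n}$. $\triangle$
\end{remark}

\begin{remark}[Heuristics of the proof]\label{rem:heur}
The first step regularizes the model. For each $j$ we select from the data a list of at most $\exp(CVj^2)$ integrable envelopes. Any given $g$ lies below one of them, except on a set whose probability is exponentially small in $j$. The construction treats observations as voters and densities as candidates, and uses the rounding of a lottery to a small committee from \cite{JMW20}. After this step the problem can be made finite.

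By the minimax theorem it then suffices to treat a random $P$ with a known prior, as in Hart's proof of the existence of calibrated forecasts (see \cite{FV98}). We average the Bayes predictive distributions over time, as in \cite{Ba87}, but in blocks of growing length. In each block the current estimate $q$ moves halfway towards the predictive distributions.

Progress in a block is certified by smoothed signs. Their modulus of continuity grows with the sample size, so a direct union bound would lose logarithmic factors. However, the half step yields a gain wherever the smoothed sign differs from $\sgn(g-q)$, and the gain is proportional to $|g-q|$. Large values of $g-q$ therefore matter only through their sign. We use this gain as an offset in a chaining argument, in the spirit of \cite{RS14}. $\triangle$
\end{remark}

\section{Data-driven Choice of the Model}\label{sec:choice}

In Example \ref{exa:poly} the number of boxes is a tuning parameter whose best value depends on $P$. Fitting each model separately and then selecting among the fits would increase the leading constant. This can be avoided, because the Bayesian procedure in Remark \ref{rem:heur} does not depend on the model.

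Let $(\Q_k)_{k\in\mathbb K}$ be a countable collection of models, not necessarily nested, with $\dim\Q_k\le V_k$ and $V_k\ge1$. As in \cite{BBM99}, fix weights $\Delta_k\ge0$ with $\sum_k e^{-\Delta_k}\le1$.

\begin{theorem}\label{thm:choice}
Let $n\ge1$, $\alpha\in(0,1)$ and $\epsilon_{n,k}=C\sqrt{(V_k+\Delta_k+\log(1/\alpha))/n}$. There is a density estimator $\hat Q$ that satisfies (\ref{eq:main}), with $\epsilon_{n,k}$ in place of $\epsilon_n$, for every $P$, every $k\in\mathbb K$ and every $g\in\Q_k$. In particular,
\begin{align*}
E\|\hat Q-P\|\le\inf_{k\in\mathbb K}\{2\dist(P,\Q_k)+\epsilon_{n,k}\}.
\end{align*}
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

\begin{example}[Exponential Families (cont.)]
Let $\Q_G$ be the Gaussian model of a graph $G$ with $s(G)$ edges. Taking $\Delta_G=(s(G)+1)\log(2d^2)$ and $\alpha=1/2$ gives
\begin{align*}
E\|\hat Q-P\|\le\inf_G\Big\{2\dist(P,\Q_G)+C\sqrt{(d+s(G)\log(2d))/n}\Big\}.
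\end{align*}
$\triangle$
\end{example}

\begin{example}[Piecewise Polynomials (cont.)]
Taking $\Delta_k=k$ and $\alpha=1/2$ gives
\begin{align*}
E\|\hat Q-P\|\le\inf_{k\ge1}\Big\{2\dist(P,\Q_k)+C\sqrt{k(d+D)\log(2k)/n}\Big\}.
\end{align*}
Thus the factor found in \cite{HJOR22} on the line is attainable in every dimension. $\triangle$
\end{example}

\section{Models of Infinite Dimension}\label{sec:neg}

It remains to decide whether learnability with some finite factor implies 2-learnability. It does not. The example uses a device from \cite{BBKL23}, where it separates well-specified from misspecified learning: each member of the model has an atom that reveals its identity.

\begin{proposition}\label{pro:neg}
For every $a\ge2$ there is a model on a countable space that is $a$-learnable, but not $a'$-learnable for any $a'<a$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:neg}.
\end{proof}

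\section{Conclusion}

Every model of finite pseudo-dimension can be fitted with the optimal factor 2 and a remainder of the classical order, and the factor is preserved under model selection. Without a restriction on the model, any larger factor can be the best possible. We leave open for which infinite models the bound of Corollary \ref{cor:main} can be attained in polynomial time.

\appendix

\section{Appendix for Section \ref{sec:setup}}\label{app:setup}

\begin{proof}[Proof of Lemma \ref{lem:dim}]
(i) In the notation of Definition \ref{def:dim}, $f_I(x_i)>f_{I^c}(x_i)$ if and only if $i\in I$. So the Yatracos class shatters $x_1,\dots,x_k$.

(ii) Suppose the transforms of the functions $f_I$ realize all sets $I$ at $y_1,\dots,y_k$. By monotonicity, $f_I(x_{y_i})>f_{I'}(x_{y_i})$ whenever $i\in I\setminus I'$. Hence the $f_I$ realize all sets at the points $x_{y_i}$, with thresholds $t_i=\max_{I'\not\ni i}f_{I'}(x_{y_i})$.
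\end{proof}

We use three standard results.

\medskip\noindent
\textbf{(H)} Let $\dim\mathcal F\le V$ with $V\ge1$, and suppose that $|f|\le b$ for all $f\in\mathcal F$, where $\|b\|\le M$. For $\eta\in(0,1]$, the class $\mathcal F$ contains an $\eta M$-net for $\|\cdot\|$ with at most $(C/\eta)^V$ elements. This holds for any underlying measure. It is the packing bound of \cite[Corollary 3]{H95}, applied to the functions $(f+b)/(2b)$ and the probability density $b/\|b\|$.

\medskip\noindent
\textbf{(VC)} Let $\mathcal A$ be a countable class of sets with at most $S$ traces on any $2N$ points, and let $P_N$ be the empirical measure of $N$ observations from $P$. With probability at least $1-e^{-z}$, every $A\in\mathcal A$ satisfies
\begin{align*}
\max\{P(A)-2P_N(A),\ P_N(A)-2P(A)\}\le C(\log S+z+1)/N;
\end{align*}
see \cite[Theorem 5.1]{BBL05}. By Sauer's lemma one may take $S=(2eN/W)^W$ if the VC dimension is at most $W$, where $1\le W\le 2N$.

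\medskip\noindent
\textbf{(M)} Let $\mathcal T$ be a compact convex subset of a Euclidean space, and let $R(\cdot,p)$ be continuous and convex on $\mathcal T$ for each $p\in\cP$. If $\min_T\int R(T,p)\Pi(dp)\le t$ for every finitely supported probability $\Pi$ on $\cP$, then some $T\in\mathcal T$ satisfies $\sup_pR(T,p)\le t$; see \cite{F53}.

\medskip
The next lemma bounds the cost of truncation. Let $P^a$ be the part of $P$ that is absolutely continuous with respect to $\mu$.

\begin{lemma}\label{lem:trunc}
If $0\le f\le g$ are integrable, then $\|P-f\|+\|g-f\|\le\|P-g\|+2P^a(g>f)$.
\end{lemma}

\begin{proof}
The singular part of $P$ contributes equally to both sides, and so does the set $\{f=g\}$. Let $p$ be the density of $P^a$. On $\{g>f\}$ we have $|p-f|+g-f\le p+g\le|p-g|+2p$.
\end{proof}

\section{Appendix for Sections \ref{sec:main} and \ref{sec:choice}}\label{app:main}

Theorem \ref{thm:main} is the case of Theorem \ref{thm:choice} with one model and weight zero, so we prove the latter.

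Since $L^1(\mu)$ is separable, we may replace each model by a countable dense subset, at the price of enlarging $C$. Each choice based on the first three subsamples below is made from a countable set under measurable conditions. We take the first option that qualifies, so the estimator is measurable.

Let $N=\lfloor n/4\rfloor$, and form four disjoint subsamples of size $N$, with empirical measures $P^{(1)},\dots,P^{(4)}$. Put
\begin{align*}
\gamma_j=(7/8)^j,\qquad W_k=V_k+\Delta_k+\log(5/\alpha),\qquad \beta=\sum_k e^{-W_k}\le\alpha/5 .
\end{align*}
We discard the models with $N\gamma_1^2<9W_k$. For these, $\epsilon_{n,k}\ge2$ when $C$ is large, and there is nothing to prove. Finitely many models remain, and we may assume there is at least one. For each of them let $J_k\ge1$ be the largest integer with $N\gamma_{J_k}^2\ge9W_k$.

We drop the index $k$ when dealing with one model. By the definition of $J$,
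\begin{align}\label{eq:J}
3\sqrt{W/N}\le\gamma_J\le4\sqrt{W/N},\qquad \log(2eN/W)\precsim J .
\end{align}
We will apply (VC) with $z=W+\log N$ to three kinds of classes, each with $\log S\precsim WJ^2$. Since $J^2\gamma_J^2\precsim\gamma_J$, it gives, with probability at least $1-e^{-W}/N$ and uniformly over the class,
\begin{align}\label{eq:dev}
P(A)\le2P^{(i)}(A)+\tau,\qquad P^{(i)}(A)\le2P(A)+\tau,\qquad\text{where }\tau=C_0\gamma_J .
\end{align}
The constant $C_0$ is chosen to serve all three applications.

\subsection{Regularization of the Model}

We first make the model uniformly bounded. Let $X_1,\dots,X_N$ be the first subsample. Call $I\subseteq\{1,\dots,N\}$ \emph{unbounded} if $\sup_{g\in\Q}\min_{i\in I}g(X_i)=\infty$. The empty set is unbounded, and so is any subset of an unbounded set. Let $B$ be the least positive integer such that $\{i:g(X_i)>B\}$ is unbounded for every $g\in\Q$. It exists because there are finitely many sets $I$, and every larger integer has the same property.

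\begin{lemma}\label{lem:ceiling}
With probability at least $1-2e^{-W}/N$, $\sup_{g\in\Q}P^a(g>B)\le7\tau$.
\end{lemma}

\begin{proof}
Write $P^a=P(\cdot\cap H)$ for a measurable set $H$, and let $\psi(b)=\sup_gP^a(g>b)$. Since $\mu(g>b)\le1/b$, the function $\psi$ decreases to zero. Choose $b_1$ with $\psi(b_1)\le\tau$. Let $b_0$ be the largest positive integer with $\psi(b_0)>7\tau$; if there is none, the claim is trivial.

Apply (\ref{eq:dev}) to the classes $\{H\cap\{g>b\}:g\in\Q\}$ for $b=b_0$ and $b=b_1$. An unbounded set lies in $\{i:g(X_i)>b_1\}$ for some $g$, so it contains at most $3\tau N$ indices with $X_i\in H$. On the other hand, some $g$ has $P^a(g>b_0)>7\tau$, and then $\{i:g(X_i)>b_0\}$ contains more than $3\tau N$ such indices. Hence $B>b_0$.
\end{proof}

The construction of envelopes rests on the following fact, whose idea comes from \cite{JMW20}.

\begin{lemma}\label{lem:nine}
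Let $I$ be finite and let $\mathcal V\subset\mathbb R^I$ be finite and non-empty. There are $v_1,\dots,v_9\in\mathcal V$ such that each $v\in\mathcal V$ satisfies $v(i)>\max_lv_l(i)$ for at most $\frac34|I|$ indices $i$.
\end{lemma}

\begin{proof}
The game with payoff $\sum_i\sgn(v(i)-v'(i))$ is antisymmetric and so has value zero. Let $Z$ be a random element of $\mathcal V$ drawn from an optimal strategy. Then $\sum_i\Pr(Z(i)<v(i))\le|I|/2$ for all $v\in\mathcal V$.

Let $u(i)$ be the largest number with $\Pr(Z(i)\ge u(i))\ge1/4$. If $v(i)>u(i)$, then $\Pr(Z(i)<v(i))>3/4$, so this happens for at most $\frac23|I|$ indices. The maximum of nine independent copies of $Z(i)$ is below $u(i)$ with probability at most $(3/4)^9<1/12$. Hence some $v_1,\dots,v_9$ have $\max_lv_l(i)<u(i)$ for at most $|I|/12$ indices. Finally, $\frac23+\frac1{12}=\frac34$.
\end{proof}

Let $\mathcal F=\{g\wedge B:g\in\Q\}$, and fix a probability density $r:\mathbb X\to(0,\infty)$. An \emph{envelope} is a function $\omega_U=r+\max_{f\in U}f$ with $U\subseteq\mathcal F$ finite, where $\omega_\emptyset=r$.

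\begin{lemma}\label{lem:env}
From the first two subsamples one can construct sets $\Omega_0,\Omega_1,\dots$ of envelopes with the following properties.
\begin{enumerate}
\item $\log|\Omega_j|\le C_1Vj^2$, and each member of $\Omega_j$ is of the form $\omega_U$ with $|U|\le9j$.
\item For every $f\in\mathcal F$ and every $j$, some $\omega\in\Omega_j$ has $P^{(2)}(f>\omega)\le\gamma_j$.
\end{enumerate}
In particular, $\|\omega\|\le10j$ for $\omega\in\Omega_j$ and $j\ge1$.
\end{lemma}

\begin{proof}
Here $X_1,\dots,X_N$ denotes the second subsample. As $\mathcal F$ is uniformly bounded, it has a finite subset $\mathcal V$ such that each $f\in\mathcal F$ satisfies $f\le f'+r$ at all sample points for some $f'\in\mathcal V$.

Let $\Omega_0=\{r\}$, and suppose that $\Omega_j$ has been constructed. For $\omega_U\in\Omega_j$, consider the sets $I_f=\{i:f(X_i)>\omega_U(X_i)\}$, $f\in\mathcal F$. By (H), they have a $\gamma_jN/8$-net in Hamming distance with at most $(8C/\gamma_j)^V$ elements. For each $I$ in this net, apply Lemma \ref{lem:nine} to the vectors $(f'(X_i))_{i\in I}$, $f'\in\mathcal V$. Add the nine resulting functions to $U$ to obtain $U'$, and put $\omega_{U'}$ in $\Omega_{j+1}$. Property 1 follows by multiplying the sizes of the nets.

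For property 2, suppose that $|I_f|\le\gamma_jN$, and let $I$ be the nearest element of the net. If $f(X_i)>\omega_{U'}(X_i)$, then $i\in I_f$ and $f'(X_i)$ exceeds the values of all nine new functions. The number of such $i$ is at most
\begin{align*}
|I_f\setminus I|+\tfrac34|I|\le\tfrac34|I_f|+|I_f\,\triangle\,I|\le\tfrac78\gamma_jN=\gamma_{j+1}N. \tag*{\qedhere}
\end{align*}
\end{proof}

Call $f\in\mathcal F$ \emph{admissible} if, for each $j=1,\dots,J$, there is $\omega^f_j\in\Omega_j$ with $P^{(3)}(f>\omega_j^f)\le4\gamma_j+3\tau$. Put $L=8+7C_0$.

\begin{lemma}\label{lem:adm}
(i) On an event of probability at least $1-e^{-W}/N$, every admissible $f$ satisfies $P(f>\omega_j^f)\le L\gamma_j$ for $j=1,\dots,J$.

(ii) Fix $g\in\Q$. On the same event, less a set of probability at most $e^{-W}/N$, the function $g\wedge B$ is admissible.
\end{lemma}

\begin{proof}
(i) Condition on the first two subsamples. The sets $\{f>\omega\}$, with $f\in\mathcal F$ and $\omega\in\Omega_1\cup\dots\cup\Omega_J$, form a class with $\log S\precsim WJ^2$. On the event (\ref{eq:dev}) for this class and the third subsample, an admissible $f$ has $P(f>\omega_j^f)\le8\gamma_j+7\tau\le L\gamma_j$.

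(ii) Condition on the first subsample, so that $f^*=g\wedge B$ is fixed. We have
\begin{align*}
\{f^*>\omega_U\}=\{f^*>r\}\cap\bigcap_{f\in U}\{f<f^*-r\}.
\end{align*}
The sets $\{f<f^*-r\}$ form a class of VC dimension at most $V$. So the displayed sets with $|U|\le9J$ form a class with $\log S\precsim WJ^2$. Apply (\ref{eq:dev}) to this class and the second subsample. By Lemma \ref{lem:env}, for each $j\le J$ some $\omega\in\Omega_j$ has $P(f^*>\omega)\le2\gamma_j+\tau$. On the event in (i), this gives $P^{(3)}(f^*>\omega)\le4\gamma_j+3\tau$.
\end{proof}

\subsection{The Problem on a Finite Space}

Let $\mathbb Y$ be a finite set, and let $\cP$ be a non-empty closed convex set of probability vectors on $\mathbb Y$. Let $(W,J)$ be one of the pairs $(W_k,J_k)$. Call a finite non-empty set $\G$ of non-negative vectors \emph{$(W,J)$-regular} if $\dim\G\le W$ and the following holds for $j=1,\dots,J$. There is a set $\Omega_j$ of at most $\exp(C_1Wj^2)$ non-negative vectors of norm at most $10j$, and for each $g\in\G$ there is $\omega_j^g\in\Omega_j$ with
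\begin{align}\label{eq:tail}
v(g>\omega_j^g)\le L\gamma_j\qquad\text{for all }v\in\cP .
\end{align}
Write $D_\G(v,p)=\max_{g\in\G}\{\|g-v\|-\|g-p\|\}$. This is convex in $v$, and it is at most 2 for $v,p\in\cP$.

Let $p$ be drawn from a finitely supported prior on $\cP$. Given $p$, let $Y_1,\dots,Y_N$ be IID with law $p$. In this subsection, probabilities refer to this joint law. The conditional law of $Y_t$ given the earlier observations is
\begin{align*}
\bar p_t=E[p\mid Y_1,\dots,Y_{t-1}]\in\cP .
\end{align*}
Let $m_i=\lfloor\frac{15}{64}N\gamma_i^2\rfloor$ for $i\ge0$, so that $\sum_im_i\le N$. Form consecutive blocks of observations whose lengths are the positive $m_i$, in order of decreasing $i$. Start from $q=\bar p_1$. At the end of a block of length $m$, replace $q$ by
\begin{align}\label{eq:update}
q'=\frac1m\sum_tu_t,\qquad u_t=\frac{q+\bar p_t}2,
\end{align}
where the sum is over the block. Let $\hat q$ be the final value. All these vectors belong to $\cP$, and none depends on $\G$, $W$ or $J$.

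\begin{proposition}\label{pro:bayes}
If $\G$ is $(W,J)$-regular, then for every $z\ge0$,
\begin{align*}
\Pr\big(D_\G(\hat q,p)>C_2\gamma_J(1+z/W)\big)\le e^{-z}.
\end{align*}
\end{proposition}

The proof uses two lemmas. A sequence of vectors $(h_t)$ is \emph{predictable} if $h_t$ is a function of $Y_1,\dots,Y_{t-1}$.

\begin{lemma}\label{lem:mart}
Let $(h_t)$ be predictable with $|h_t|\le2$, and let $0<\lambda\le1/4$. Conditionally on the observations before a given block, with probability at least $1-e^{-z}$,
\begin{align*}
\sum_t\langle p-\bar p_t,h_t\rangle\le2\lambda\sum_t\langle\bar p_t,h_t^2\rangle+2z/\lambda,
\end{align*}
where the sums are over the block.
\end{lemma}

\begin{proof}
Put $a_t=\lambda h_t$, so that $|a_t|\le1/2$, and let
\begin{align*}
M_1=\prod_t(1-a_t(Y_t))\,e^{\langle p,a_t\rangle},\qquad
M_2=\prod_t(1-a_t(Y_t))^{-1}e^{-\langle\bar p_t,\,a_t+2a_t^2\rangle}.
\end{align*}
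Given $p$ and the past, each factor of $M_1$ has mean at most one. Given the past alone, so does each factor of $M_2$, because $(1-a)^{-1}\le1+a+2a^2$ for $|a|\le1/2$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sqrt{M_1M_2}=\exp\Big(\frac12\sum_t\big\{\langle p-\bar p_t,a_t\rangle-2\langle\bar p_t,a_t^2\rangle\big\}\Big)
\end{align*}
has conditional mean at most one. Markov's inequality gives the result.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\G$ be $(W,J)$-regular, let $1\le s\le J$, and consider a block of length $m\ge W\gamma_s^{-2}$. For every $z\ge0$, with probability at least $1-e^{-z}$, the update (\ref{eq:update}) satisfies
\begin{align*}
D_\G(q',p)\le\tfrac12D_\G(q,p)+C\gamma_s(1+z/W).
\end{align*}
\end{lemma}

\begin{proof}
Condition on the observations before the block, so that $q$ is fixed, and put $\delta=\gamma_s$. Apply (H) to $\{g\wedge\omega:\omega_s^g=\omega\}$ for each $\omega\in\Omega_s$. This gives $\G_s\subseteq\G$, with $\log|\G_s|\precsim Ws^2$, such that $\{g\wedge\omega_s^g:g\in\G_s\}$ is a $\delta$-net of $\{g\wedge\omega_s^g:g\in\G\}$. In Steps 1--3, $g\in\G_s$ and $f=g\wedge\omega_s^g$.

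\medskip
\textsc{Step 1: The regularized sign.} Let $\theta$ be the projection of $\mathbb R$ onto $[-1,1]$. For a vector $v$ define, coordinatewise,
\begin{align*}
\phi_t[v]=\theta\Big(\frac{4(v-u_t)}{\delta\bar p_t}\Big),
\end{align*}
with $\phi_t[v]=\sgn(v-u_t)$ where $\bar p_t=0$. Coordinatewise we have
\begin{align}\label{eq:phi}
(v-u_t)\phi_t[v]\ge|v-u_t|-\tfrac14\delta\bar p_t,\qquad
\bar p_t\,|\phi_t[v]-\phi_t[v']|\le\tfrac4\delta|v-v'| .
\end{align}
These inequalities give the approximation error and the modulus of continuity of the regularization. Define
\begin{align*}
\sigma_t=|f-q|-(f-q)\phi_t[f]=|f-q|\,\big|\phi_t[f]-\sgn(f-q)\big|\ge0 .
\end{align*}
Since $f-p=2(f-u_t)-(f-q)-(p-\bar p_t)$,
\begin{align*}
\|f-p\|\ge\langle f-p,\phi_t[f]\rangle\ge2\|f-u_t\|-\delta-\|f-q\|+\|\sigma_t\|-\langle p-\bar p_t,\phi_t[f]\rangle .
\end{align*}
Averaging over the block and using convexity of the norm, we obtain
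\begin{align}\label{eq:basic}
2\|f-q'\|\le\|f-q\|+\|f-p\|+\delta+\frac1m\sum_t\big\{\langle p-\bar p_t,\phi_t[f]\rangle-\|\sigma_t\|\big\}.
\end{align}

\medskip
\textsc{Step 2: Approximation of the sign.} Fix $1\le j\le s$. Put $\omega=\omega_j^g$ and $b=\delta\omega/\gamma_j$, and let $c$ be the coordinatewise projection of $g-q$ onto $[-b,b]$. For fixed $\omega$, the vectors $c$ form a class of pseudo-dimension at most $W$, and $\|b\|\le10j\delta/\gamma_j$. By (H), this class has a $\delta\gamma_j$-net with at most $(10Cj/\gamma_j^2)^W$ elements. Note that this number does not depend on $\delta$. Let $c'$ be the element of the net nearest to $c$, and define
\begin{align*}
\chi_t^j=\begin{cases}
-1&\text{where }\bar p_t>4\omega,\\
\sgn c'&\text{where }\bar p_t\le4\omega\text{ and }|c'|\ge b/2,\\
\phi_t[q+c']&\text{elsewhere.}
\end{cases}
\end{align*}
We claim that, coordinatewise,
\begin{align}\label{eq:point}
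\bar p_t\,|\phi_t[f]-\chi_t^j|\le2\bar p_t1\{g>\omega\wedge\omega_s^g\}+\frac{32}\delta|c-c'|+\frac{16\gamma_j}\delta\sigma_t .
\end{align}
It suffices to consider a coordinate at which $\bar p_t>0$ and $g\le\omega\wedge\omega_s^g$, so that $f=g\le\omega$. If $\bar p_t>4\omega$, then $u_t-f\ge\bar p_t/4$, and hence $\phi_t[f]=-1=\chi_t^j$. Otherwise $0<\bar p_t\le4\gamma_jb/\delta$, and there are three cases.
\begin{enumerate}
\item Suppose $|c-c'|\ge b/4$. The left side of (\ref{eq:point}) is at most $2\bar p_t\le32|c-c'|/\delta$.
\item Suppose $|c-c'|<b/4$ and $|c'|\ge b/2$. Then $|f-q|\ge|c|>b/4$ and $\sgn(f-q)=\chi_t^j$. So $\bar p_t\le16\gamma_j|f-q|/\delta$, and the left side is at most $16\gamma_j\sigma_t/\delta$.
\item Suppose $|c-c'|<b/4$ and $|c'|<b/2$. Then $|c|<b$, so $f=q+c$. By (\ref{eq:phi}) the left side is at most $4|c-c'|/\delta$.
\end{enumerate}
This proves the claim. Sum (\ref{eq:point}) over $\mathbb Y$, and use (\ref{eq:tail}) with $v=\bar p_t$. With $C_3=4L+32$ we get
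\begin{align}\label{eq:approx}
\langle\bar p_t,|\phi_t[f]-\chi_t^j|\rangle\le C_3\gamma_j(1+\|\sigma_t\|/\delta).
\end{align}
Setting $\chi_t^0=0$ and $\chi_t^{s+1}=\phi_t[f]$, we have (\ref{eq:approx}) for all $0\le j\le s+1$.

\medskip
\textsc{Step 3: Chaining.} For $0\le j\le s$ let $h_t^j=\chi_t^{j+1}-\chi_t^j$. Then $\phi_t[f]=\sum_jh_t^j$, $|h_t^j|\le2$ and, by (\ref{eq:approx}),
\begin{align*}
\langle\bar p_t,(h_t^j)^2\rangle\le4C_3\gamma_j(1+\|\sigma_t\|/\delta).
\end{align*}
For $1\le j\le s$, the sequence $(\chi_t^j)_t$ depends on $g$ only through $(\omega,c')$. Hence, as $g$ ranges over $\G_s$, $(h_t^j)_t$ ranges over at most $\exp(C_4W(j+1)^2)$ predictable sequences, all specified at the start of the block.

Let $c_0=(8C_3\sum_{j\ge0}\gamma_j^{1/2})^{-1}$, and put
\begin{align*}
\lambda_j=c_0\delta\gamma_j^{-1/2}\le\tfrac14,\qquad z_j=C_4W(j+1)^2+j+1+z .
\end{align*}
Apply Lemma \ref{lem:mart} with $(\lambda_j,z_j)$ to every sequence of level $j$. The total failure probability is at most $\sum_je^{-j-1-z}\le e^{-z}$. Outside this event, for all $g\in\G_s$,
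\begin{align*}
\frac1m\sum_t\langle p-\bar p_t,\phi_t[f]\rangle
&\le\sum_{j=0}^s\Big\{8C_3c_0\gamma_j^{1/2}\Big(\delta+\frac1m\sum_t\|\sigma_t\|\Big)+\frac{2z_j\gamma_j^{1/2}}{c_0\delta m}\Big\}\\
&\le\frac1m\sum_t\|\sigma_t\|+C\delta(1+z/W),
\end{align*}
where the last line uses $m\ge W/\delta^2$. Substituting in (\ref{eq:basic}), the terms $\|\sigma_t\|$ cancel and
\begin{align}\label{eq:f}
2\|f-q'\|\le\|f-q\|+\|f-p\|+C\delta(1+z/W).
\end{align}

\medskip
\textsc{Step 4: Removing the truncation.} By the choice of $\G_s$, (\ref{eq:f}) holds with a larger $C$ for $f=g\wedge\omega_s^g$ and every $g\in\G$. Add $2\|g-f\|$ to both sides. The left side is then at least $2\|g-q'\|$. For $v\in\{q,p\}\subseteq\cP$, Lemma \ref{lem:trunc} and (\ref{eq:tail}) give $\|f-v\|+\|g-f\|\le\|g-v\|+2L\delta$. Therefore
\begin{align*}
2\|g-q'\|\le\|g-q\|+\|g-p\|+C\delta(1+z/W).
\end{align*}
Subtract $2\|g-p\|$ and maximize over $g$.
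\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:bayes}]
Since $N\gamma_J^2\ge9W$ and $\lfloor x\rfloor\ge x/2$ for $x\ge1$, we have $m_{J-s}\ge N\gamma_{J-s}^2/9\ge W\gamma_s^{-2}$ for $s=1,\dots,J$. These are the lengths of the last $J$ blocks. Apply Lemma \ref{lem:step} to the $s$-th of them, with $z+J-s+1$ in place of $z$. With probability at least $1-e^{-z}$, all $J$ inequalities hold, and then
\begin{align*}
D_\G(\hat q,p)\le2^{1-J}+C\sum_{s=1}^J2^{s-J}\gamma_s\Big(1+\frac{z+J-s+1}W\Big).
\end{align*}
As $2^{s-J}\gamma_s=(4/7)^{J-s}\gamma_J$, the right side is $\precsim\gamma_J(1+z/W)$.
\end{proof}

\begin{corollary}\label{cor:minimax}
Let $\G_k$ be $(W_k,J_k)$-regular, with the same $\cP$, for each $k$ in a finite set. There is a map $T:\mathbb Y^N\to\cP$ such that, under IID sampling from any $p\in\cP$ and for each $k$,
\begin{align*}
\Pr\nolimits_p\big(D_{\G_k}(T,p)>3C_2\gamma_{J_k}\big)\le\beta,\qquad
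E_p[D_{\G_k}(T,p)_+]\le3C_2\gamma_{J_k}.
\end{align*}
\end{corollary}

\begin{proof}
The maps $T$ form a compact convex subset of a Euclidean space. The function
\begin{align*}
R(T,p)=\sum_kE_p\Big[\Big(\frac{D_{\G_k}(T,p)}{C_2\gamma_{J_k}}-2\Big)_+\Big]
\end{align*}
is continuous and convex in $T$. For any finitely supported prior, Proposition \ref{pro:bayes} shows that the average of $R(\hat q,p)$ is at most $\sum_k\int_0^\infty e^{-W_k(1+x)}dx\le\beta$. By (M), some $T$ has $\sup_pR(T,p)\le\beta\le1$. This gives the second bound, and the first follows from Markov's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:choice}}

\textsc{Construction.} For each retained model, construct $B$ and $\Omega_1,\dots,\Omega_J$, and determine the admissible functions. Let $\rho$ be the sum of all these envelopes, over all retained models. It is positive, finite and integrable. By (H), each model $k$ has a finite set $\mathcal H_k$ of admissible functions such that $\{f\wedge\rho:f\in\mathcal H_k\}$ is a $1/N$-net of $\{f\wedge\rho:f\text{ admissible}\}$. Models with no admissible function are ignored.

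For $f\ge0$ define the rounding
\begin{align*}
[f]=\eta\rho\Big\lfloor\frac{f\wedge\rho}{\eta\rho}\Big\rfloor,\qquad\eta=\frac1{N\|\rho\|}.
\end{align*}
It is pointwise non-decreasing in $f$, and $\|[f]-f\wedge\rho\|\le1/N$. Let $f$ range over the sets $\mathcal H_k$ and the envelopes. The finitely many functions $[f]/\rho$ each take finitely many values, so they generate a finite partition $\mathbb Y$ of $\mathbb X$. For a cell $y$ put
\begin{align*}
f^\circ(y)=\int_y[f]\,d\mu,\qquad p^\circ(y)=P(y).
\end{align*}
Fix a point $x_y$ in each cell. Then $f^\circ(y)=([f]/\rho)(x_y)\int_y\rho\,d\mu$ is a non-decreasing function of $f(x_y)$. So $\G_k=\{f^\circ:f\in\mathcal H_k\}$ has pseudo-dimension at most $V_k$. Also $\|\omega^\circ\|\le\|\omega\|$, and
\begin{align}\label{eq:cells}
p^\circ(f^\circ>\omega^\circ)\le P(f>\omega),\qquad\|p^\circ-f^\circ\|\le\|P-[f]\| .
\end{align}

Let $\cP$ be the set of probability vectors $v$ on $\mathbb Y$ such that $v(f^\circ>(\omega_j^f)^\circ)\le L\gamma_j$ for all $k$, all $f\in\mathcal H_k$ and all $j\le J_k$. It is closed and convex. If it is empty, set $\hat Q=r$. Otherwise each $\G_k$ is $(W_k,J_k)$-regular, and we apply the map $T$ of Corollary \ref{cor:minimax} to the cells of the fourth subsample. Set
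\begin{align*}
\hat Q=\sum_yT(y)\nu_y,
\end{align*}
where $\nu_y=\rho1_y/\int_y\rho\,d\mu$ if $\mu(y)>0$, and $\nu_y=r$ otherwise. This is a probability density. Since $\sum_yf^\circ(y)\nu_y=[f]$ almost everywhere, (\ref{eq:cells}) gives
\begin{align}\label{eq:lift}
\|\hat Q-[f]\|\le\|T-f^\circ\|\le\|P-[f]\|+D_{\G_k}(T,p^\circ),\qquad f\in\mathcal H_k .
\end{align}

\medskip\noindent
\textsc{Risk bound.} Fix $P$, a retained $k$ and $g\in\Q_k$. Let $\mathcal E$ be the intersection of the events of Lemma \ref{lem:adm}(i), for all retained models, with those of Lemmas \ref{lem:ceiling} and \ref{lem:adm}(ii), for this $k$ and $g$. It depends only on the first three subsamples, and $\mathbf P(\mathcal E^c)\le4\beta/N$. On $\mathcal E$ we have $p^\circ\in\cP$, by (\ref{eq:cells}).

On $\mathcal E$, the function $f^*=g\wedge B$ is admissible. Put $g'=f^*\wedge\rho$. As $\rho\ge\omega_{J_k}^{f^*}$,
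\begin{align*}
P^a(g>g')\le P^a(g>B)+P(f^*>\rho)\precsim\gamma_{J_k}.
\end{align*}
Choose $f\in\mathcal H_k$ with $\|[f]-g'\|\le2/N$. By (\ref{eq:lift}) and Lemma \ref{lem:trunc},
\begin{align*}
\|\hat Q-g\|&\le\|P-g'\|+\|g-g'\|+4/N+D_{\G_k}(T,p^\circ)\\
&\le\|P-g\|+C\gamma_{J_k}+D_{\G_k}(T,p^\circ).
\end{align*}
Now apply Corollary \ref{cor:minimax} conditionally on the first three subsamples, and recall from (\ref{eq:J}) that $\gamma_{J_k}\precsim\sqrt{W_k/n}$. The first bound in (\ref{eq:main}) follows, with failure probability at most $\beta+4\beta/N\le\alpha$. For the second, note that $\|\hat Q-g\|-\|P-g\|\le2$ always, so $\mathcal E^c$ contributes at most $8\beta/N\precsim\gamma_{J_k}$ to the expectation. The last claim of the theorem follows from the triangle inequality. \qed

\section{Appendix for Section \ref{sec:neg}}\label{app:neg}

\begin{proof}[Proof of Proposition \ref{pro:neg}]
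Let $\mathbb X$ consist of the positive integers and one further point $x_A$ for each finite non-empty set $A$ of positive integers. Let $\mu$ be counting measure, let $U_A$ be uniform on $A$, and let $\Q$ consist of the densities
\begin{align*}
g_A=(1-1/a)U_A+(1/a)1_{\{x_A\}}.
\end{align*}

We first show that $\Q$ is $a$-learnable. Fix $\epsilon,\alpha>0$ and take $2N$ observations. Form the model consisting of $g_{\{1\}}$ and of the $g_A$ for which $x_A$ occurs among the first $N$ observations. Its pseudo-dimension is at most $\log_2(N+1)$. Apply Theorem \ref{thm:main} to this model and the remaining observations, at level $\alpha/2$.

If $\dist(P,\Q)\ge(2-\epsilon)/a$, the required bound holds for any estimator. Otherwise choose $A$ with $\|P-g_A\|<\min\{(2-\epsilon)/a,\ \dist(P,\Q)+\epsilon/4\}$. Then
\begin{align*}
P(\{x_A\})\ge1/a-\|P-g_A\|/2>\epsilon/(2a),
\end{align*}
so $g_A$ belongs to the selected model with probability at least $1-e^{-N\epsilon/(2a)}$. Hence, for $N$ large enough, depending only on $(a,\epsilon,\alpha)$, we have $\|\hat Q-P\|\le2\dist(P,\Q)+\epsilon$ with probability at least $1-\alpha$.

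For the lower bound, fix $n$ and an estimator. Let $A$ be a uniformly random subset of $\{1,\dots,M^2\}$ of size $M>n$, and let $P=U_A$. Then $\dist(P,\Q)\le2/a$. Given the data, each unobserved point belongs to $A$ with probability at most $1/M$. The observed points have $U_A$-mass at most $n/M$. Therefore
\begin{align*}
E\big[2-\|\hat Q-U_A\|\big]=2E\sum_x\hat Q(x)\wedge U_A(x)\le2(n+1)/M .
\end{align*}
Let $a'<a$ and $0<\epsilon<2-2a'/a$. By Markov's inequality, for large $M$ there is a set $A$ such that $\|\hat Q-U_A\|>2a'/a+\epsilon$ with probability greater than $1/2$. So $\Q$ is not $a'$-learnable.
\end{proof}

\end{document}
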